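\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\de{\delta}
\def\th{\theta}
\def\eps{\varepsilon}
\def\al{\alpha}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\la{\lambda}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\PD{\operatorname{PD}}

\title{Linear symmetries of the gamma process, and of other L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all measurable linear operators under which the law of the gamma
process is quasi-invariant. They have the form
$\de_x\mapsto a(x)\de_{Tx}$, where $T$ is measure-preserving but possibly
non-invertible, $a>0$, and $\log\max(a(x),a(x'))$ is summable over the pairs
with $Tx=Tx'$. Every other linear operator produces a singular measure. This
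rests on a rigidity theorem for all infinite L\'evy measures: a linear operator
which splits atoms takes the law of the process to a singular one. We deduce
the exact range of quasi-invariance of the Poisson--Dirichlet measures under
random reweighting, and all linear symmetries of the quasi-Lebesgue and stable
measures. We also show that no linear quasi-invariance property characterizes
the gamma measure.

\smallskip
{\it Keywords.} L\'evy processes, gamma process, quasi-invariance, measurable
linear operators, Poisson--Dirichlet measures, quasi-Lebesgue measure, stable
processes.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

This paper determines the linear transformations that preserve the measure
class of a L\'evy process. The question comes from the gamma process, so we
start with this example.

Let $(X,\nu)$ be a non-atomic standard probability space. The gamma process
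with parameter $\th>0$ is the random discrete measure
$\eta=\sum z_i\de_{x_i}$, where the $(x_i,z_i)$ form a Poisson process with
mean measure $d\nu(x)\,\th z^{-1}e^{-z}dz$. Denote its law by $P_\Ga$, and let
$\mathcal M$ be the group of positive functions $a$ with $\log a\in L^1(\nu)$.
Tsilevich, Vershik and Yor \cite[Theorem~3]{TVY00}, \cite{TVY01} proved that
$P_\Ga$ is quasi-invariant under the multiplicators $M_a\eta=a\eta$,
$a\in\mathcal M$, a property which goes back to \cite{GGV83}. They regard it as
a counterpart of the quasi-invariance of the Wiener measure.

For a Gaussian measure, the Feldman--H\'ajek theorem (see \cite{Bo98}) decides
for \emph{every} linear operator whether the image measure is equivalent to the
original one. We prove a theorem of the same scope for L\'evy processes without
Gaussian component. The answer is given in terms of the \emph{weighted
substitutions}
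\begin{equation}\label{ws}
L_{a,T}\Big(\sum z_i\de_{x_i}\Big)=\sum a(x_i)z_i\de_{Tx_i}.
\end{equation}

\begin{description}
\item[1. Rigidity.] Let $P_\La$ be the law of a L\'evy process with an
arbitrary infinite L\'evy measure $\La$. If $L$ is a measurable linear operator
and $LP_\La$ is not singular to $P_\La$, then $L$ is a weighted substitution.
Quasi-invariance is then decided by an explicit Hellinger integral
(Theorem~\ref{th:rigid}).

\item[2. The gamma process.] The measure $LP_\Ga$ is either equivalent or
singular to $P_\Ga$. It is equivalent exactly when $L=L_{a,T}$, where $a>0$,
the map $T$ preserves $\nu$, and
\begin{equation}\label{crit}
\int\big|\log\max(a(x),a(x'))\big|\,d(\nu\times_T\nu)(x,x')<\infty
\end{equation}
(Theorem~\ref{th:main}). Here $\nu\times_T\nu$ is the law of two points which
are conditionally independent given $Tx=Tx'$. For $T=\mathrm{id}$,
condition~(\ref{crit}) says that $a\in\mathcal M$. For non-invertible $T$ it
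can be strictly weaker, so there are symmetries which are not composed of
multiplicators from $\mathcal M$ and measure-preserving maps.

\item[3. Poisson--Dirichlet measures.] Multiply the terms of a $\PD(\th)$
series by independent copies of a weight $a$, and normalize. By
\cite[Theorem~5]{TVY00}, the measure class is preserved if
$\E|\log a|<\infty$. The exact condition is $\E|\log\max(a,a')|<\infty$, where
$a'$ is an independent copy of $a$ (Theorem~\ref{th:PD}).

\item[4. Non-uniqueness.] There is a continuum of mutually singular L\'evy
processes, singular to all gamma measures, which are quasi-invariant under
precisely the same linear operators as $P_\Ga$ (Corollary~\ref{c:nonuniq}).

\item[5. Invariance.] We list all linear operators that preserve the
quasi-Lebesgue measure or a stable measure (Theorems~\ref{th:leb}
and~\ref{th:stable}).
\end{description}

The closest earlier work is that of Lifshits and Shmileva \cite{LS01} (see also
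\cite{LS01b}). They gave necessary and sufficient conditions for a Poisson
measure on $X\times\R_+$ to be quasi-invariant under multiplicators. They also
showed that there are many such measures which are not absolutely continuous
with respect to the gamma measure, settling the uniqueness question of
\cite{TVY00}. Thus the case $T=\mathrm{id}$ of our criteria is theirs, and
item~4 extends their negative answer from multiplicators to all linear
operators. Multiplicators combined with diffeomorphisms are studied in
\cite{KLV15,IL18}. Uniqueness theorems for the quasi-Lebesgue measure, given
its known symmetries, are proved in \cite{Ve08,DS25}. Sufficient conditions for
quasi-invariance under non-linear maps are due to Smorodina \cite{Sm05} and to
von~Renesse, Yor and Zambotti \cite{RYZ08}; we do not treat non-linear maps. In
these works the form of the transformation is prescribed. To our knowledge,
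arbitrary linear operators have not been classified before, even for the gamma
process.

The difficulty is that a linear operator may replace each atom by a cluster of
atoms, possibly infinite and subject to no moment condition. The image is then
not a Poisson measure, and the classical criterion of equivalence does not
apply. We detect the clusters by counting close pairs when the charges are
sparse on the logarithmic scale, and by an excess of variance when they are
dense. Both are familiar signs of clustering in point processes. To use the
second one for an irregular $\La$, we choose the observation windows by the
method of P\'olya peaks, borrowed from the theory of entire functions.

Section~\ref{s:def} fixes the definitions and the facts about Poisson processes
that we use. Section~\ref{s:decomp} decomposes a linear image into clusters, and
Section~\ref{s:rigid} proves the rigidity theorem. The gamma process is treated
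in Section~\ref{s:main}. Sections~\ref{s:PD}--\ref{s:stable} contain the
applications to the Poisson--Dirichlet, quasi-Lebesgue and stable measures. The
Appendix carries the rigidity theorem over to operators on the space of paths.

\section{L\'evy processes and measurable linear operators}\label{s:def}

Let $X$ be a standard Borel space with a non-atomic probability measure $\nu$,
and put $\R^*=\R\setminus\{0\}$. Denote by $\hat D$ the linear space of
functions $\eta:X\to\R$ such that $\{|\eta|>\eps\}$ is finite for every
$\eps>0$. We write $\eta=\sum z_i\de_{x_i}$, with distinct $x_i$ and
$z_i\ne0$, and call $(x_i,z_i)$ the \emph{atoms} of $\eta$. Let $N_\eta$ be the
counting measure of the set of atoms. The maps $\eta\mapsto N_\eta(W)$ generate
a standard Borel structure on $\hat D$, for which the linear operations are
Borel. The space $D$ of finite discrete measures, used in \cite{TVY00}, is the
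subspace of $\hat D$ given by $\sum|z_i|<\infty$.

Let $\La$ be a measure on $\R^*$ with
\begin{equation}\label{levy}
\La(\R^*)=\infty,\qquad\int\min(1,z^2)\,d\La(z)<\infty,
\end{equation}
and put $m=\nu\times\La$. The law $P=P_\La$ of the L\'evy process is the
measure on $\hat D$ under which $N_\eta$ is a Poisson process with mean measure
$m$. It is concentrated on $D$ if $\min(1,|z|)$ is $\La$-summable. Let
$\mathcal F_\eps$ be the $\sigma$-field generated by the atoms with
$|z_i|>\eps$. These $\sigma$-fields increase to the Borel $\sigma$-field as
$\eps\downarrow0$. For statements about $(\eta,x,z)$, ``a.e.'' refers to
$P\times m$.

We use the Mecke formula \cite[Theorem~4.1]{LP17}: for Borel $F\ge0$,
\begin{equation}\label{mecke}
\E\sum_iF(\eta,x_i,z_i)=\int\E F(\eta+z\de_x,x,z)\,dm(x,z).
\end{equation}
It has the following consequences.
\begin{itemize}
\item[(M1)] If $P(B)=1$, then $\eta+z\de_x\in B$ a.e.
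\item[(M2)] If a statement about $(\eta,x,z)$ holds a.e., then almost surely it
holds for all the triples $(\eta-z_i\de_{x_i},x_i,z_i)$. By iteration, it still
holds after finitely many other atoms are deleted.
\item[(M3)] If $F(\eta+z\de_x)=F(\eta)$ a.e., then $F$ is almost surely
constant. Indeed, by (M2) the function $F$ is independent of every
$\mathcal F_\eps$.
\end{itemize}

\begin{lemma}\label{l:add}
Let $P(G)>0$, and put
$q_G(x,z)=P\{\eta:\ \eta\in G,\ \eta+z\de_x\in G\}$. Then
$m\{q_G=0\}<\infty$.
\end{lemma}

\begin{proof}
Assume the contrary and fix $\de>0$. Choose $\eps>0$ and
$G'\in\mathcal F_\eps$ with $P(G\triangle G')<\de$. Since
$m\{|z|>\eps\}<\infty$, there is a set $C\subset\{q_G=0,\ |z|\le\eps\}$ with
$1\le m(C)<\infty$. Adding an atom from $C$ does not affect membership in $G'$.
Hence for $(x,z)\in C$,
$$
P(G)=P\{\eta\in G,\ \eta+z\de_x\notin G\}
\le\de+P\{\eta+z\de_x\in G\triangle G'\}.
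$$
By~(\ref{mecke}), the average of the last term over $C$ equals
$\E[N_\eta(C);G\triangle G']/m(C)$. This is at most $\sqrt{2\de}$ by the
Cauchy--Schwarz inequality. Letting $\de\to0$ gives $P(G)=0$.
\end{proof}

\begin{definition}
A \emph{measurable linear operator} is a Borel linear map $L:E\to\hat D$,
where $E\subset\hat D$ is a Borel linear subspace with $P(E)=1$. Operators that
agree $P$-almost surely are identified.
\end{definition}

No continuity is assumed. By (M1) we have $\de_x\in E$ for $\nu$-almost all
$x$. So the \emph{kernel} $K(x)=L\de_x\in\hat D$ is defined almost everywhere,
and
\begin{equation}\label{kernel}
L(\eta+z\de_x)=L\eta+zK(x)\quad\text{a.e.}
\end{equation}
Sections~\ref{s:decomp} and~\ref{s:rigid} use nothing about $L$
except~(\ref{kernel}).

Given Borel maps $a:X\to\R$ and $T:X\to X$, let $m_{a,T}$ be the image under
$(x,z)\mapsto(Tx,a(x)z)$ of the restriction of $m$ to $\{a\ne0\}$. Call the
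pair $(a,T)$ \emph{admissible} if $m_{a,T}\{|z|>\eps\}<\infty$ for all
$\eps>0$, and $\nu\{a\ne0,\,T=y\}=0$ for all $y$. Then~(\ref{ws}) is a
measurable linear operator. As its domain one can take the set of those $\eta$
for which $a\eta\in\hat D$ and $T$ has bounded multiplicity on the support of
$a\eta$. By the mapping theorem, the atoms of $L_{a,T}\eta$ form a Poisson
process with mean measure $m_{a,T}$.

Finally, we recall the criterion which originates with Skorokhod; see
\cite{Li75,Ta90,LS01}. For $\sigma$-finite measures $m,m'$ put
$H(m,m')=\int(\sqrt{dm}-\sqrt{dm'})^2$. \emph{The Poisson measures with mean
measures $m$ and $m'$ are singular if and only if $H(m,m')=\infty$. They are
equivalent if and only if $m\sim m'$ and $H(m,m')<\infty$.}

\section{Decomposition of a linear image into clusters}\label{s:decomp}

Suppose that $LP$ is not singular to $P$. Let $Z$ be a $P$-null Borel set
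carrying the singular part of $LP$, and put $G=L^{-1}(\hat D\setminus Z)$. Then
$P(G)>0$, and
\begin{equation}\label{G}
LR\ll P\quad\text{for every finite measure $R\ll P$ concentrated on $G$.}
\end{equation}
We keep this notation until the end of Section~\ref{s:rigid}.

\begin{proposition}\label{p:decomp}
For every $y\in X$ we have $\nu\{x:K(x)(y)\ne0\}=0$. Moreover,
\begin{align}
N_{L(\eta+z\de_x)}&=N_{L\eta}+N_{zK(x)}\quad\text{a.e.,}\label{addone}\\
N_{L\eta}&=\sum_iN_{z_iK(x_i)}\quad\text{almost surely.}\label{clusters}
\end{align}
\end{proposition}

\begin{proof}
Fix $y$. Since $\eta(y)=0$ almost surely, (\ref{G}) gives
\begin{equation}\label{nofixed}
(L\eta)(y)=0\quad\text{almost surely on }G.
\end{equation}
By~(\ref{kernel}) and (M1), it follows that $q_G(x,z)=0$ for almost all $(x,z)$
with $K(x)(y)\ne0$. As $\La$ is infinite, Lemma~\ref{l:add} shows that these
$x$ form a null set.

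The support of $L\eta$ is countable. So, by the first assertion and the Fubini
theorem, it is a.e.\ disjoint from the support of $K(x)$. This
proves~(\ref{addone}).

By (M2) and~(\ref{addone}), almost surely
$N_{L\eta}\ge\sum_{i\in S}N_{z_iK(x_i)}$ for all finite sets $S$. Therefore
$$
\rho_\eta=N_{L\eta}-\sum_iN_{z_iK(x_i)}
$$
is a non-negative integer-valued measure, finite on each set $\{|z|>\eps\}$.
By~(\ref{addone}), $\rho_{\eta+z\de_x}=\rho_\eta$ a.e. Apply (M3) to
$\rho_\eta(W)$, with $W$ running over a countable generating ring. We find that
$\rho_\eta$ is almost surely equal to a fixed measure. If this measure had an
atom $(y,w)$, then $(L\eta)(y)=w\ne0$ almost surely, contrary
to~(\ref{nofixed}). Hence it is zero.
\end{proof}

\section{Rigidity theorem for general L\'evy processes}\label{s:rigid}

\begin{theorem}\label{th:rigid}
Let $\La$ satisfy~(\ref{levy}), and let $L$ be a measurable linear operator.
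The measure $LP_\La$ is not singular to $P_\La$ if and only if $L=L_{a,T}$ for
an admissible pair with $H(m,m_{a,T})<\infty$. It is equivalent to $P_\La$ if
and only if, in addition, $m_{a,T}\sim m$.
\end{theorem}

\begin{proof}
Suppose that $LP$ is not singular to $P$. It suffices to show that
\begin{equation}\label{single}
K(x)\text{ has at most one atom for $\nu$-almost all }x.
\end{equation}
Indeed, then $K(x)=a(x)\de_{Tx}$ with Borel $a$ and $T$.
Proposition~\ref{p:decomp} shows that $L=L_{a,T}$. It also shows that the pair
is admissible, because $N_{L\eta}\{|z|>\eps\}$ is finite and has the Poisson
distribution with mean $m_{a,T}\{|z|>\eps\}$. All the assertions then follow
from the criterion for Poisson measures.

Call $u=-\log|z|$ the \emph{depth} of an atom $(x,z)$. For $\zeta\in\hat D$ let
$n_\zeta(I)$ be the number of atoms of $\zeta$ with depth in $I\subset\R$. Let
$\la$ be the image of $\La$ under $z\mapsto u$, and put $\mu_l=\la[l,l+1)$ for
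$l\in\mathbb Z$. By~(\ref{levy}),
$$
\la[0,\infty)=\infty,\qquad \mu_l\le Ce^{2\max(l,0)}.
$$
Formula~(\ref{clusters}) gives
$n_{L\eta}(I)=\sum_in_{K(x_i)}(I-u_i)$.

Assume that~(\ref{single}) fails. Then for some positive integer $d$ the set
$$
A=\{x:\ n_{K(x)}([-d,d])\ge2\}
$$
has positive measure. We obtain a contradiction in each of two cases.

\medskip\noindent{\bf Sparse case: $\mu_l\to0$ as $l\to+\infty$.}
Let $V_t(\zeta)$ be the number of unordered pairs of distinct atoms of $\zeta$
whose depths lie in $[-d,t+d]$ and differ by at most $2d$. The function
$u\mapsto\la[u-2d,u+2d]$ is bounded and tends to zero at $+\infty$, and
$\la[-d,t+d]=\la[0,t]+O(1)$. Hence
$$
\E V_t(\eta)\le\int_{[-d,t+d]}\la[u-2d,u+2d]\,d\la(u)=o(\la[0,t]),
\qquad t\to\infty.
$$
By~(\ref{G}), $V_t(L\eta)/\la[0,t]\to0$ in probability on $G$. On the other
hand, each atom of $\eta$ with $x_i\in A$ and $0\le u_i\le t$ contributes its
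own pair to $V_t(L\eta)$. The number of such atoms, divided by $\la[0,t]$,
tends in probability to $\nu(A)>0$. This is a contradiction.

\medskip\noindent{\bf Dense case: $\mu_{v_k}\ge c>0$ for some integers
$v_k\to+\infty$.}

\smallskip\noindent{\it Step 1. Choice of windows.}
Let $l_k$ maximize $\mu_le^{-3|l-v_k|}$ over $l\in\mathbb Z$. The maximum exists
by the growth bound. Put $h_k=\mu_{l_k}$. Comparing $l_k$ with $v_k$ and with
$l_k+j$, we get
$$
h_k\ge ce^{3|l_k-v_k|}\ge c,\qquad
\mu_{l_k+j}\le e^{3|j|}h_k\quad(j\in\mathbb Z).
$$
The first inequality and the growth bound force $l_k\to+\infty$. The second
gives $\la(I+l_k)\le C_Ih_k$ for every bounded interval $I$.

Put
$$
Y_k^I(\zeta)=\frac{n_\zeta(I+l_k)-\la(I+l_k)}{\sqrt{h_k}}.
$$
Under $P$ these variables have mean zero and variance at most $C_I$. For fixed
$\eps$ and large $k$, they are independent of $\mathcal F_\eps$. Let $R\ll P$
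be a finite measure, and approximate its density in $L^1(P)$ by
$\mathcal F_\eps$-measurable functions. We see that the $Y_k^I$ are tight under
$R$, and that for every bounded Borel function $\psi$,
\begin{equation}\label{mix}
\int\psi(Y_k^I)\,dR-R(\hat D)\,\E\psi(Y_k^I(\eta))\to0.
\end{equation}

\smallskip\noindent{\it Step 2. A single cluster is negligible.}
We claim that for every bounded interval $I$,
\begin{equation}\label{negl}
t_k(x):=\frac{n_{K(x)}(I+l_k)}{\sqrt{h_k}}\to0\quad\text{in $\nu$-measure.}
\end{equation}
Fix $j\in\mathbb Z$. Let $\tau_j$ be the finite measure obtained by restricting
$P\times m$ to the set
$$
\{(\eta,x,z):\ j\le u<j+1,\ \eta\in G,\ \eta+z\de_x\in G\}.
$$
By (M1) and~(\ref{G}), its images under the two maps
$(\eta,x,z)\mapsto L\eta$ and $(\eta,x,z)\mapsto L(\eta+z\de_x)$ are absolutely
continuous with respect to $P$. They have the same total mass.
Apply~(\ref{mix}) to both images, with the interval $J=I+[j,j+1]$ and
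$\psi=\arctan$, and subtract:
$$
\int\big[\arctan Y_k^J(L(\eta+z\de_x))-\arctan Y_k^J(L\eta)\big]\,d\tau_j\to0.
$$
For $j\le u<j+1$ we have $J-u\supset I$. So by~(\ref{addone}),
$$
Y_k^J(L(\eta+z\de_x))\ge Y_k^J(L\eta)+t_k(x)\quad\text{$\tau_j$-a.e.}
$$
The variables $Y_k^J(L\eta)$ are tight under $\tau_j$, and $\arctan$ is strictly
increasing. Hence $t_k\to0$ in $\tau_j$-measure.

The projection of $\tau_j$ to $X$ has the density
$p_j(x)=\int_{j\le u<j+1}q_G(x,z)\,d\La(z)$ with respect to $\nu$. Thus
$t_k\to0$ in $\nu$-measure on $\{p_j>0\}$. By Lemma~\ref{l:add}, the set
$\{z:q_G(x,z)=0\}$ has finite $\La$-measure for almost all $x$. Since $\La$ is
infinite, the sets $\{p_j>0\}$ cover $X$ up to a null set. This
proves~(\ref{negl}).

\smallskip\noindent{\it Step 3. The limit law of the number of atoms.}
From now on $I=[-d,d+1]$ and $Y_k=Y_k^I$. Put
$$
w_k=\la(I+l_k),\qquad f_k(x,z)=n_{K(x)}(I+l_k-u),
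$$
$$
S_k=n_{L\eta}(I+l_k)=\sum_if_k(x_i,z_i).
$$
Then $c\le h_k\le w_k\le C_Ih_k$. If $x\in A$ and $l_k\le u<l_k+1$, then
$f_k(x,z)\ge2$. Therefore
\begin{equation}\label{many}
m\{f_k\ge2\}\ge\nu(A)h_k\ge\nu(A)w_k/C_I.
\end{equation}

Apply~(\ref{negl}) to larger intervals. It shows that $f_k/\sqrt{h_k}\to0$ in
$m$-measure on each set $\{j\le u<j+1\}$, and hence on the set $\{|z|>\eps\}$,
whose measure is finite. So the finitely many atoms of $\eta$ with
$|z_i|>\eps$ contribute $o(\sqrt{h_k})$ to $S_k$ in probability. The rest of
$S_k$ is independent of $\mathcal F_\eps$. Approximating $G$ by sets from
$\mathcal F_\eps$, we obtain for bounded uniformly continuous $\psi$
$$
\E[\psi(Y_k(L\eta));G]-P(G)\,\E\psi(Y_k(L\eta))\to0.
$$
Compare this with~(\ref{mix}) for $R=L(P|_G)$, and divide by $P(G)$:
$$
\E\psi(Y_k(L\eta))-\E\psi(Y_k(\eta))\to0.
$$
The variable $n_\eta(I+l_k)$ is Poisson with mean $w_k$. Pass to a subsequence
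along which $w_k/h_k$ converges and $w_k\to w\in[c,\infty]$. If $w<\infty$, then
$S_k$ converges in law to the Poisson distribution with mean $w$. If
$w=\infty$, then $(S_k-w_k)/\sqrt{w_k}$ converges in law to the standard normal
distribution.

\smallskip\noindent{\it Step 4. The contradiction.}
Let $w<\infty$. Then
$$
P\{S_k=0\}=e^{-m\{f_k\ge1\}}\to e^{-w},\qquad
P\{S_k=1\}=m\{f_k=1\}e^{-m\{f_k\ge1\}}\to we^{-w}.
$$
Hence $m\{f_k\ge2\}\to0$, contrary to~(\ref{many}).

Let $w=\infty$. The variable $(S_k-w_k)/\sqrt{w_k}$ is infinitely divisible
without Gaussian part. Its L\'evy measure is the image of $m|_{\{f_k\ge1\}}$
under $f_k/\sqrt{w_k}$. We use the convergence criterion for infinitely
divisible laws \cite[Theorem~15.14]{Ka02}. For a standard normal limit it says
that the L\'evy measure of $\{|s|>1\}$ tends to $0$, the drift for truncation at
$1$ tends to $0$, and the truncated second moment tends to $1$. That is,
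$m\{f_k>\sqrt{w_k}\}\to0$ and
$$
\int_{f_k\le\sqrt{w_k}}f_k\,dm=w_k+o(\sqrt{w_k}),\qquad
\int_{f_k\le\sqrt{w_k}}f_k^2\,dm=w_k+o(w_k).
$$
Subtracting, we get $\int_{f_k\le\sqrt{w_k}}f_k(f_k-1)\,dm=o(w_k)$. Thus
$m\{f_k\ge2\}=o(w_k)$, which again contradicts~(\ref{many}).
\end{proof}

\noindent{\bf Remark.} The assumption $\La(\R^*)=\infty$ cannot be dropped. For
finite $\La$ we have $P\{0\}>0$, so no linear image of $P$ is singular to $P$.

\section{Linear quasi-invariance of the gamma process}\label{s:main}

The same argument covers a family of processes containing the gamma process.
Say that a L\'evy measure on $(0,\infty)$ is \emph{of gamma type} if
$$
d\La(z)=\th g(z)\frac{dz}z,
$$
where $\th>0$ and the function $g$ is strictly positive and non-increasing, with
$g(0+)=1$ and $\int_1^\infty g(z)\,dz/z<\infty$. The gamma measure $P_\Ga$
corresponds to $g(z)=e^{-z}$.

We say that $T$ \emph{preserves} $\nu$ if $T\nu=\nu$; invertibility is not
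required. In this case let $\nu_y$ be the conditional measure of $\nu$ given
$Tx=y$, and put
$$
\nu\times_T\nu=\int_X(\nu_y\times\nu_y)\,d\nu(y).
$$
As in \cite{TVY00}, write $\tilde a=1/a-1$.

\begin{theorem}\label{th:main}
Let $\La$ be of gamma type, and let $L$ be a measurable linear operator. Then
$LP_\La$ is either equivalent or singular to $P_\La$. It is equivalent if and
only if $L=L_{a,T}$, where $a>0$, the map $T$ preserves $\nu$,
and~(\ref{crit}) holds. For the gamma measure the density is
\begin{equation}\label{density}
\frac{d(LP_\Ga)}{dP_\Ga}(\eta)=\lim_{\eps\to0}\;e^{-c_\eps}
\prod_{z_i>\eps}\int_Xe^{-z_i\tilde a(x)}\,d\nu_{x_i}(x),
\end{equation}
where
$$
c_\eps=\th\int_X\int_{\eps/a(x)}^{\eps}e^{-z}\,\frac{dz}z\,d\nu(x).
$$
Along any sequence $\eps\downarrow0$, the limit exists almost surely and in
$L^1(P_\Ga)$.
\end{theorem}

\begin{proof}
After changing $g$ at countably many points, we can write
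$g(z)=\Pr(U>z)$, where $U>0$ is a random variable with $\E\log^+U<\infty$. Then
$\La(s,\infty)=\th\,\E\log^+(U/s)$, and so
\begin{equation}\label{tail}
\La(s,\infty)\le\th\Big(\log^+\frac1s+\E\log^+U\Big),\qquad
\La(s,\infty)\sim\th\log\frac1s\quad(s\to0).
\end{equation}

Suppose that $LP_\La$ is not singular to $P_\La$. By Theorem~\ref{th:rigid},
$L=L_{a,T}$ for an admissible pair, and $H=H(m,m')<\infty$, where
$m'=m_{a,T}$. The measure $m$ vanishes on $\{z<0\}$, so $m'\{z<0\}\le H$. Since
$\La$ is infinite, this gives $a\ge0$ almost everywhere. Admissibility gives
$\int_{a>0}\La(1/a,\infty)\,d\nu<\infty$. By~(\ref{tail}), this means that
$\log^+a\in L^1(\nu)$.

For a Borel set $B\subset X$ put $W_\eps=B\times(\eps,\infty)$. The triangle
inequality in $L^2$ gives
$|\sqrt{m'(W_\eps)}-\sqrt{m(W_\eps)}|\le\sqrt H$. By~(\ref{tail}) and dominated
convergence,
$$
\frac{m(W_\eps)}{\log(1/\eps)}\to\th\nu(B),\qquad
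\frac{m'(W_\eps)}{\log(1/\eps)}\to\th\nu(T^{-1}B\cap\{a>0\}).
$$
So the two limits are equal. Taking first $B=X$, we find that $a>0$ almost
everywhere, and then that $T$ preserves $\nu$.

The condition $\log^+a\in L^1(\nu)$ is equivalent to summability of the positive
part of the logarithm in~(\ref{crit}). It therefore remains to consider pairs
with $a>0$, $T\nu=\nu$ and $\log^+a\in L^1(\nu)$. Such a pair is admissible
by~(\ref{tail}), and
$$
dm'(y,z)=\th g_y(z)\,d\nu(y)\frac{dz}z,\qquad
g_y(z)=\int_Xg\big(z/a(x)\big)\,d\nu_y(x)\in(0,1].
$$
Thus $m'\sim m$. The two laws are equivalent if $H<\infty$ and singular
otherwise.

Let $\|\cdot\|$ be the norm of $L^2(d\nu(y)\,dz/z)$, so that
$H=\th\|\sqrt{g}-\sqrt{g_y}\|^2$. On $\{z>1\}$ both $(\sqrt g-\sqrt{g_y})^2$ and
$(g-g_y)^2$ are bounded by the summable function $g+g_y$. On $\{z\le1\}$,
$$
\tfrac14(g-g_y)^2\le(\sqrt g-\sqrt{g_y})^2\le(g-g_y)^2/g(1).
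$$
Hence $H<\infty$ if and only if $\|g-g_y\|<\infty$. Put
$$
F_-(y,s)=\nu_y\{a\le s\}\,1_{\{s<1\}},\qquad
F_+(y,s)=\nu_y\{a>s\}\,1_{\{s\ge1\}}.
$$
Since $g_y(z)=\E\,\nu_y\{a>z/U\}$, we have
$$
g(z)-g_y(z)=\bar F_-(y,z)-\bar F_+(y,z),\qquad
\bar F_\pm(y,z):=\E F_\pm(y,z/U).
$$
The norm is invariant under dilations of $z$, so
$\|\bar F_\pm\|\le\|F_\pm\|$ by the Minkowski inequality. Also
$\|F_+\|^2\le\int\log^+a\,d\nu<\infty$, because $F_+^2\le F_+$.

For a bound in the other direction, choose $0<s_0<s_1$ with
$p=\Pr(s_0<U\le s_1)>0$. For $z<s_0$ we have
$\bar F_-(y,z)\ge pF_-(y,z/s_1)$. Therefore
$$
\|\bar F_-\|^2\ge p^2\big(\|F_-\|^2-\log(s_1/s_0)\big).
$$
It follows that $H<\infty$ if and only if $\|F_-\|<\infty$. Finally,
\begin{align*}
\|F_-\|^2&=\int_X\int_0^1(\nu_y\times\nu_y)\{\max(a(x),a(x'))\le s\}
\,\frac{ds}s\,d\nu(y)\\
&=\int\log^-\max(a(x),a(x'))\,d(\nu\times_T\nu).
\end{align*}
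This proves the criterion.

For $g(z)=e^{-z}$ we have
$$
\frac{dm'}{dm}(y,z)=\int_Xe^{-z\tilde a}\,d\nu_y,\qquad
m'\{z>\eps\}-m\{z>\eps\}=c_\eps.
$$
So the expression under the limit in~(\ref{density}) is the density of $LP_\Ga$
on $\mathcal F_\eps$. The martingale convergence theorem completes the proof.
\end{proof}

\noindent{\bf Remarks. 1.} If $a\in\mathcal M$, then
$c_\eps\to\th\int\log a\,d\nu$ by dominated convergence. If also
$T=\mathrm{id}$, then~(\ref{density}) becomes
$\exp(-\th\int\log a\,d\nu-\int\tilde a\,d\eta)$. This is the formula of
\cite[Theorem~3]{TVY00}, where $\th$ is included in $\nu$.

{\bf 2.} Let $X=[0,1]^2$ with the Lebesgue measure. Let $T$ be the projection
$(s,t)\mapsto s$ followed by a measure isomorphism $[0,1]\to X$, and let
$a(s,t)=\exp(-t^{-r})$ with $r>0$. The integral~(\ref{crit}) equals
$\iint\max(t,t')^{-r}dt\,dt'$. So $P_\Ga$ is quasi-invariant under $L_{a,T}$
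exactly for $r<2$, while $a\in\mathcal M$ only for $r<1$. Compositions of
multiplicators from $\mathcal M$ and measure-preserving maps always have weights
in $\mathcal M$. Hence the operators with $1\le r<2$ are not such compositions.

\smallskip
The operators under which $P_\Ga$ is quasi-invariant form a semigroup.

\begin{corollary}\label{c:group}
The group of invertible elements of this semigroup is the semidirect product of
$\mathcal M$ and the group of automorphisms of $(X,\nu)$.
\end{corollary}

\begin{proof}
We have $L_{a',T'}L_{a,T}=L_{a\cdot(a'\circ T),\,T'T}$, and an operator
determines its kernel by~(\ref{kernel}). So if $L_{a,T}$ is invertible, then
$T'T=\mathrm{id}$ almost everywhere for some $T'$, and $T$ is an automorphism.
Then $\nu\times_T\nu$ is carried by the diagonal, and~(\ref{crit}) says that
$a\in\mathcal M$. The converse is clear.
\end{proof}

The criterion in Theorem~\ref{th:main} does not involve $g$. This has the
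following consequence.

\begin{corollary}\label{c:nonuniq}
Fix $\th>0$. For $0<\beta\le1/2$, let $P^{(\beta)}$ be the law of the process of
gamma type with
$$
g_\beta(z)=e^{-z}\Big(1-\big(\log(e+1/z)\big)^{-\beta}\Big).
$$
These laws are mutually singular, and singular to all gamma measures. Each of
them is quasi-invariant under exactly the same linear operators $L_{a,T}$ as
$P_\Ga$, and under no other measurable linear operator.
\end{corollary}

\begin{proof}
Only the singularity needs proof. As $z\to0$,
$$
1-\sqrt{g_\beta(z)}\sim\tfrac12\big(\log(1/z)\big)^{-\beta},
$$
and $\int_0^{1/2}(\log(1/z))^{-2\beta}dz/z=\infty$. So the Hellinger integral
diverges between $g_\beta$ and $g_{\beta'}$ for $\beta<\beta'$. It also diverges
between $\th g_\beta$ and $\th'e^{-bz}$ for all $\th',b>0$.
\end{proof}

\section{Quasi-invariance of the Poisson--Dirichlet measures: the exact
range}\label{s:PD}

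Recall that $\PD(\th)$ is the law of the charges of the gamma process, divided
by their sum and arranged in decreasing order. Let $a>0$ with
$\log^+a\in L^1(\nu)$. The Markov operator $S_a$ of \cite{TVY00} takes a series
$(y_i)$ to the decreasing rearrangement of
$$
\bigg(\frac{a(X_i)y_i}{\sum_ja(X_j)y_j}\bigg)_{i\ge1},
$$
where the $X_i$ are independent with law $\nu$. By~(\ref{tail}) and Campbell's
theorem, the assumption on $\log^+a$ is precisely the condition for the
denominator to be almost surely finite under $\PD(\th)$.

\begin{theorem}\label{th:PD}
The measure $S_a\PD(\th)$ is equivalent to $\PD(\th)$ if
\begin{equation}\label{critPD}
\int_X\int_X\big|\log\max(a(x),a(x'))\big|\,d\nu(x)\,d\nu(x')<\infty,
\end{equation}
and is singular to $\PD(\th)$ otherwise.
\end{theorem}

\begin{proof}
Let $\eta$ have the law $P_\Ga$. Denote by $\varkappa$ and $\varkappa'$ the laws
of the ordered charges of $\eta$ and $M_a\eta$. The positions of the atoms of
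$\eta$ are independent with law $\nu$, and are independent of the charges. So
normalization takes $\varkappa$ to $\PD(\th)$ and $\varkappa'$ to
$S_a\PD(\th)$.

The measures $\varkappa$ and $\varkappa'$ are Poisson measures on the half-line.
Their mean measures are of gamma type, with the functions $e^{-z}$ and
$\int e^{-z/a}d\nu$. Repeat the computation of $H$ in the proof of
Theorem~\ref{th:main}, with $\nu_y$ replaced by $\nu$. It shows that
$\varkappa\sim\varkappa'$ if~(\ref{critPD}) holds, and that
$\varkappa\perp\varkappa'$ otherwise. Equivalence is preserved by normalization.

In the singular case, choose a Borel set $B$ with $\varkappa(B)=1$ and
$\varkappa'(B)=0$. Let $B^*$ be the set of series $z$ such that $sz\in B$ for
Lebesgue-almost all $s>0$. Both measures are quasi-invariant under homotheties,
by Theorem~\ref{th:main} with constant weights. The Fubini theorem then gives
$\varkappa(B^*)=1$ and $\varkappa'(B^*)=0$. The set $B^*$ is invariant under
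homotheties, so it separates the normalized laws.
\end{proof}

For example, let $\nu\{a<e^{-t}\}\asymp t^{-\beta}$ as $t\to\infty$. Then
equivalence holds exactly for $\beta>1/2$. The condition $a\in\mathcal M$
requires $\beta>1$.

\section{Linear symmetries of the quasi-Lebesgue measure}\label{s:leb}

The quasi-Lebesgue measure is
$d\tilde P_\Ga=\exp(\sum z_i)\,dP_\Ga$. By \cite[Theorem~6]{TVY00},
\begin{equation}\label{proj}
M_b\tilde P_\Ga=\exp\Big(-\th\int_X\log b\,d\nu\Big)\,\tilde P_\Ga,
\qquad b\in\mathcal M.
\end{equation}

\begin{theorem}\label{th:leb}
A measurable linear operator satisfies $L\tilde P_\Ga=c\tilde P_\Ga$ for some
$0<c<\infty$ if and only if $L=L_{a,T}$, where $a\in\mathcal M$ and $T$
preserves $\nu$. In this case $c=\exp(-\th\int\log a\,d\nu)$.
\end{theorem}

\begin{proof}
If $T$ preserves $\nu$, then $L_{1,T}$ preserves $P_\Ga$ and the sum of the
charges. Hence it preserves $\tilde P_\Ga$. Sufficiency now follows
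from~(\ref{proj}) and the identity $L_{a,T}=L_{1,T}M_a$.

Conversely, $L\tilde P_\Ga=c\tilde P_\Ga$ implies $LP_\Ga\sim P_\Ga$. By
Theorem~\ref{th:main}, $L=L_{a,T}$ with $a>0$, $T\nu=\nu$ and
$\log^+a\in L^1(\nu)$. For $\de>0$ the function $b=\max(a,\de)$ belongs to
$\mathcal M$. Integrate $\exp(-\sum z_i)$ against $L\tilde P_\Ga$ and
use~(\ref{proj}):
$$
c=\int e^{-\int a\,d\eta}\,d\tilde P_\Ga
\ge\int e^{-\int b\,d\eta}\,d\tilde P_\Ga
=\exp\Big(-\th\int_X\log\max(a,\de)\,d\nu\Big).
$$
Letting $\de\to0$ shows that $\log^-a$ is summable.
\end{proof}

\section{Linear symmetries of stable processes}\label{s:stable}

Let $0<\al<2$, and let $P_\al$ correspond to $d\La=C|z|^{-1-\al}dz$. This
measure is taken either on $\R^*$ (the symmetric case) or on $(0,\infty)$ (the
one-sided case).

\begin{theorem}\label{th:stable}
For every measurable linear operator $L$, the measure $LP_\al$ is either equal
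or singular to $P_\al$. It is equal to $P_\al$ if and only if $L=L_{a,T}$, where
$T(|a|^\al\nu)=\nu$ and, in the one-sided case, $a\ge0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:rigid}, only admissible pairs need be considered. In the
one-sided case, $H(m,m_{a,T})<\infty$ forces $a\ge0$, as in
Section~\ref{s:main}. Then in both cases
$m_{a,T}=T(|a|^\al\nu)\times\La$. Since $\La$ is infinite, $H(m,m_{a,T})$ is
zero if $T(|a|^\al\nu)=\nu$ and infinite otherwise. A pair with
$T(|a|^\al\nu)=\nu$ is clearly admissible.
\end{proof}

The condition $T(|a|^\al\nu)=\nu$ says that $f\mapsto a\cdot(f\circ T)$ is an
isometry of $L^\al(\nu)$. That such operators preserve $P_\al$ is classical. By
Lamperti's theorem \cite{La58}, all linear isometries of $L^\al(\nu)$ have this
form, and Theorem~\ref{th:rigid} can be viewed as an analogue of his theorem for
measure classes.

In \cite{TVY00,Ve08} it is asked which symmetries of the stable processes
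connect those of the white noise ($\al=2$) with those of the quasi-Lebesgue
measure ($\al=0$). Theorem~\ref{th:stable} gives the complete list of the linear
ones. Theorem~\ref{th:leb} supplies the endpoint $\al=0$: the conditions
$T\nu=\nu$ and $\int\log a\,d\nu=0$ make $f\mapsto a\cdot(f\circ T)$ preserve
the quasi-norm $\exp\int\log|f|\,d\nu$.

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

An operator on paths could also turn jumps into continuous motion. We check that
this gives no further symmetries.

Let $(\xi_t,\,0\le t\le1)$ be a real L\'evy process without Gaussian component,
whose L\'evy measure $\La$ is infinite. Take $X=(0,1]$ with the Lebesgue
measure. For a c\`adl\`ag path $f$ starting from $0$, let $\Delta f\in\hat D$ be
the function of its jumps. Then $\Delta\xi$ has the law $P_\La$. By the
L\'evy--It\^o decomposition \cite[Theorem~19.2]{Sa99}, $\xi=\Phi(\Delta\xi)$
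almost surely, where for a suitable constant $b$
$$
(\Phi\eta)_t=bt+\lim_{n\to\infty}\bigg(\sum_{x_i\le t,\ |z_i|>1/n}z_i
-t\int_{1/n<|z|\le1}z\,d\La(z)\bigg).
$$
The map $\Phi$ is defined on the set where this limit is uniform in $t$. That
set is stable under adding $z\de_x$, and on it
$\Delta\Phi\eta=\eta$ and $\Phi(\eta+z\de_x)=\Phi\eta+z1_{[x,1]}$.

\begin{proposition}
Let $L$ be a Borel linear map into the space of paths, defined on a Borel linear
subspace which contains $\xi$ almost surely. Suppose that the laws of $L\xi$ and
$\xi$ are not singular. Then there is an admissible pair $(a,T)$ such that
$L1_{[x,1]}=a(x)1_{[Tx,1]}$ for almost all $x$, and
$L\xi=\Phi(L_{a,T}\Delta\xi)$ almost surely.
\end{proposition}

\begin{proof}
By (M1), almost all the paths $1_{[x,1]}$ lie in the domain of $L$. The map
$L'=\Delta L\Phi$ satisfies~(\ref{kernel}) with $K(x)=\Delta L1_{[x,1]}$, and
$L'P_\La$ is not singular to $P_\La$. The proof of Theorem~\ref{th:rigid} gives
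$K(x)=a(x)\de_{Tx}$ and $L'=L_{a,T}$.

Let $G$ be the event that $\Phi L'\eta$ is defined and equals $L\Phi\eta$. It
has positive probability, because the law of $\xi$ is carried by
$\{f:f=\Phi\Delta f\}$. When $z\de_x$ is added to $\eta$, the paths $L\Phi\eta$
and $\Phi L'\eta$ change by $zL1_{[x,1]}$ and $za(x)1_{[Tx,1]}$ respectively.
Hence $q_G=0$ almost everywhere on the set where these increments differ. By
Lemma~\ref{l:add}, they agree for almost all $x$. Then $G$ is unaffected by
adding an atom, and $P_\La(G)=1$ by (M3).
\end{proof}

Since $\Phi$ is injective, the criterion of Theorem~\ref{th:rigid}, applied to
this pair $(a,T)$, decides whether the laws of $L\xi$ and $\xi$ are equivalent.

\end{document}
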